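\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\s}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ov}{\overline}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A short computation of the orbifold cohomology of $\M_3$}
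\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Pagani and Tommasi for the orbifold
Poincar\'e polynomial of the moduli stack of smooth genus $3$ curves. The two
difficult twisted sectors turn out to be finite quotients of products, so that
their cohomology follows from the K\"unneth formula. We also compute the
compactified orbifold Poincar\'e polynomial, and correct its middle coefficient
from $31$ to $33$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Orbifold cohomology was introduced by Chen and Ruan \cite{CR}, and placed in an
algebraic setting by Abramovich, Graber and Vistoli \cite{AGV}. For the moduli
stack of curves it is the cohomology of the space of pairs $(C,\sigma)$, with
$\sigma$ an automorphism of $C$, where the degrees on each connected component,
or \emph{sector}, are shifted by a rational number.

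The case of genus $3$ was worked out by Pagani and Tommasi \cite{PT}, who follow
Fantechi in viewing the sectors as moduli spaces of cyclic covers. Most of their
effort goes into the sector $\cA$ of bielliptic curves. They split off the
hyperelliptic locus, apply the Vassiliev--Gorinov method to a discriminant with
five types of singular sets, determine the differentials with a Leray spectral
sequence, and use a second geometric model to put the two pieces together. A
sector $\cC$ of quadruple covers needs a study of bitangent planes and another
spectral sequence.

In this paper we keep the language of cyclic covers and replace these arguments
by two isomorphisms of coarse spaces,
\[
\cA\cong(\M_{0,4}\times\PGL_2)/(\s_3\times\s_3),\qquad
\cC\cong(\M_{0,4}\times\C^*)/\s_2 .
\]
The first rests on an elliptic version of the cubic resolvent: the four branch
points of a double cover of a genus $1$ curve determine three points on a line.
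These three points, and the reconstruction of the cover from them, appear in
Ikeda's work on a Torelli problem \cite[Section 2.2]{Ik}. What we exploit is
that they are subject to no condition other than being distinct.

To state the results, we set
\[
R(t)=\sum_{k\in\{33,36,38,39,40,41,43,44,45,46,48,51\}}t^{k/7}
\;+\sum_{k\in\{46,50,52,56,58,62\}}t^{k/9}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{PT}}]\label{open}
The stack $\M_3$ has orbifold Poincar\'e polynomial
\begin{align*}
1&+t+2t^2+t^3+4t^4+5t^5+10t^6+t^{7/2}+2t^{9/2}+4t^{11/2}+3t^{13/2}\\
&+t^{10/3}+2t^{14/3}+3t^{16/3}+t^{17/3}+t^{19/3}+2t^{20/3}+R(t).
\end{align*}
\end{theorem}

\begin{theorem}\label{closed}
Its compactified orbifold Poincar\'e polynomial equals
\begin{align*}
1&+t+4t^2+4t^3+16t^4+12t^5+33t^6+12t^7+16t^8+4t^9+4t^{10}+t^{11}+t^{12}\\
&+t^{7/2}+t^{9/2}+5t^{11/2}+5t^{13/2}+t^{15/2}+t^{17/2}\\
&+t^{10/3}+2t^{14/3}+5t^{16/3}+5t^{20/3}+2t^{22/3}+t^{26/3}+R(t).
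\end{align*}
\end{theorem}

The second formula differs from \cite[Theorem 1.2]{PT}, which has $31t^6$. The
reason is that the compactification of $\cA$ has fourth Betti number $11$ and
not $9$; we locate the two missing contributions in Remark~\ref{correction}.
Our computation of this number collapses rational tails and sums over cycles of
rational curves. These devices come from Hassett \cite{Ha} and Getzler
\cite{Ge3}, and Petersen \cite{Pe} applied the second to admissible covers.

Like Pagani and Tommasi, we take from the literature the general theory of
cyclic and admissible covers and the ordinary cohomology of $\M_3$, $\Mb_3$,
$\M_{0,n}$ and $\Mb_{0,n}$. No result of \cite{PT} is assumed. Where their
argument is already short, we say so and include a proof along the same lines.

\subsection{Notation}
The ground field is $\C$ and cohomology has rational coefficients. We may
therefore replace every stack by its coarse space, and we do so without changing
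notation. For a finite group $G$ we have $H^\bullet(X/G)=H^\bullet(X)^G$. We
write $P_X(t)$ for the Poincar\'e polynomial of $X$, and
$\chi(X)=\sum(-1)^i[H^i_c(X)]$ for its Euler characteristic in the Grothendieck
ring of Hodge structures, with $L=\chi(\C)$. The invariant $\chi$ is additive,
multiplicative, and preserved by bijective morphisms. If $X$ is projective with
finite quotient singularities, then $H^i(X)$ is pure of weight $i$, so $\chi(X)$
determines $P_X$. The irreducible representations of $\s_n$ are denoted by
$V_\lambda$.

\section{The inertia stack}

\subsection{Sectors and cyclic covers}
The inertia stack $I(\M_3)$ parametrizes pairs $(C,\sigma)$ with $C$ smooth of
genus $3$ and $\sigma\in\operatorname{Aut}(C)$. Its connected components are the
sectors, and those with $\sigma\ne1$ are called \emph{twisted}.

Let $\sigma$ have order $N>1$ and put $\zeta=e^{2\pi i/N}$. Let
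$E=C/\langle\sigma\rangle$ have genus $g'$, and let $p_1,\dots,p_d\in E$ be the
branch points. The monodromy at $p_j$ is the integer $0<a_j<N$ such that
$\sigma^{a_j}$ generates the stabilizer of a point over $p_j$ and multiplies a
local coordinate by $\zeta^{e_j}$, where $e_j=\gcd(a_j,N)$. We call
$A=(g',N;a_1,\dots,a_d)$, with the $a_j$ unordered, the \emph{datum} of the
pair. It satisfies
\begin{equation}\label{RH}
\sum_j(N-e_j)=4-N(2g'-2),\qquad \sum_j a_j\equiv0\pmod N .
\end{equation}
The pairs with datum $A$ form an open and closed subspace $Y_A$ of $I(\M_3)$. We
let $S_A\subset\s_d$ be the group of permutations preserving the $a_j$.

\begin{fact}[{\cite[Proposition 2.1]{Par}}]\label{covers}
The possibly disconnected $\Z/N$-covers of $E$ with monodromy $a_j$ at $p_j$
correspond to the line bundles $\eta$ with $\eta^N\cong\OO(\sum a_jp_j)$. If
$k=\gcd(N,a_1,\dots,a_d)$, the cover is connected exactly when
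$\eta^{N/k}(-\sum\frac{a_j}{k}p_j)$ has order $k$.
\end{fact}

\subsection{The list of data}
Changing the generator $\sigma$ multiplies all the $a_j$ by a unit modulo $N$
and does not change the variety $Y_A$. The following list is classical; see for
example \cite{Br}.

\begin{proposition}\label{list}
Up to multiplication by units, the data that occur are those in
Tables~\ref{pos} and~\ref{zero}.
\end{proposition}

\begin{proof}
If $g'\ge2$, then \eqref{RH} gives $g'=N=2$ and $d=0$. If $g'=1$, it gives
$d\ge2$. Since $N-e_j\ge N/2$, we get $N\le4$ and the three data listed.

Let $g'=0$, so that $\sum e_j=(d-2)N-4$ and $d\geq3$. Given \eqref{RH},
connectedness means that each prime factor of $N$ fails to divide at least two
of the $e_j$. For $d=3$ the $e_j$ are thus pairwise coprime, and $e_1e_2e_3$
divides $N=e_1+e_2+e_3+4$. The solutions are $(1,1,e)$ with $e\mid6$, $(1,2,7)$
and $(1,3,4)$. Normalizing $a_1=1$ and solving $\sum a_j\equiv0$ gives
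Table~\ref{zero}. For $d\ge4$, let $q$ be the largest prime power dividing $N$.
Two of the $e_j$ are at most $N/q$, so
\[
N-2N/q\le\sum_j(N/2-e_j)=4-(d-4)N/2\le4 .
\]
This forces $N\le6$, and \eqref{RH} then gives the first seven rows of
Table~\ref{pos}.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|l|c|c|c|c|}\hline
\text{Datum}&P_Y&\text{Even Betti numbers of }\ov Y&\text{Weights}&2a(Y)\\\hline\hline
(0,2;1,1,1,1,1,1,1,1)&1&1,3,6,6,3,1&1&1\\
(0,3;1,1,1,1,2)&1&1,2,1&1,1,1,2&\frac{10}3,\frac{14}3\\
(0,4;1,1,1,1)&1&1,1&1,1,2,2,2&4,6\\
(0,4;1,1,2,2,2)&1+t&1,2,1&1,2,2,2&\frac72,\frac92\\
(0,4;1,1,3,3)&1+t&1,1&1,2,2,2,3&5\\
(0,6;1,3,3,5)&1+t&1,1&2,2,3,4,4&5\\
(0,6;1,3,4,4)&1+t&1,1&2,2,3,4,5&\frac{16}3,\frac{14}3\\\hline
\cA:\ (1,2;1,1,1,1)&1+t^3&1,6,11,6,1&1,1&2\\
\cB:\ (1,3;1,2)&1+t+t^2&1,3,1&1,1,2,2&4\\
\cC:\ (1,4;2,2)&1+t+t^2&1,3,1&1,2,2,3&4\\
\cD:\ (2,2;\varnothing)&1+t&1,4,4,1&1,1,1&3\\\hline
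\end{array}
\]
\caption{Twisted sectors of positive dimension. The last column has one entry
for each distinct multiple of the datum by a unit.}\label{pos}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|l|c|c|}\hline
\text{Datum}&\text{Weights}&2a(Y)\\\hline\hline
(0,7;1,1,5)&1,2,3,4,5,5&\frac{40}7,\frac{38}7,\frac{36}7,\frac{48}7,\frac{46}7,\frac{44}7\\
(0,7;1,2,4)&1,2,3,4,5,6&6,6\\
(0,8;1,1,6)&2,3,4,5,6,6&\frac{13}2,\frac{11}2,\frac{13}2,\frac{11}2\\
(0,8;1,2,5)&1,2,4,5,6,6&6,6\\
(0,9;1,2,6)&2,3,5,6,7,8&\frac{62}9,\frac{52}9,\frac{50}9,\frac{58}9,\frac{56}9,\frac{46}9\\
(0,12;1,3,8)&2,5,6,8,9,10&\frac{20}3,\frac{16}3,\frac{20}3,\frac{16}3\\
(0,12;1,5,6)&2,4,6,8,9,10&\frac{13}2,\frac{11}2\\
(0,14;1,6,7)&4,6,8,10,11,12&\frac{51}7,\frac{41}7,\frac{45}7,\frac{39}7,\frac{43}7,\frac{33}7\\\hline
\end{array}
\]
\caption{The $32$ twisted sectors that are points, with the same
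convention.}\label{zero}
\end{table}

The rest of the paper establishes the other columns of the tables. The sectors
$\cC$ and $\cD$ are called $\cC'$ and $\cD'$ in \cite{PT}.

\section{The twisted sectors of $\M_3$}\label{secopen}

We give an explicit model of each $Y_A$. All the models are irreducible, so each
$Y_A$ is a single sector. The identifications are described on points. Once the
branch points are ordered, the constructions and their inverses make sense in
families, locally in the \'etale topology, so they are isomorphisms of coarse
spaces.

\subsection{The sectors with $g'\neq1$}
Here we proceed as in \cite{PT}. If $g'=0$, the line bundle $\eta$ is unique and
$Y_A=\M_{0,d}/S_A$. The line bundles of order $2$ on a genus $2$ curve
correspond to the unordered pairs of distinct Weierstrass points, so
$\cD=\M_{0,6}/(\s_4\times\s_2)$.

\begin{fact}[{\cite[Section 5]{Ge1}}]
The group $H^i(\M_{0,n})$ has Hodge type $(i,i)$ and has no $\s_n$-invariants
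for $i>0$. Moreover $H^1(\M_{0,n})=V_{n-2,2}$, $H^2(\M_{0,5})=V_{3,1,1}$, and
\[
H^2(\M_{0,6})=V_{4,1,1}\oplus V_{3,2,1},\qquad
H^3(\M_{0,6})=V_{4,1,1}\oplus V_{3,3}\oplus V_{2,2,1,1}.
\]
\end{fact}

For $k\le n/2$, Young's rule says that the invariants of $\s_{n-k}\times\s_k$ in
$V_\lambda$ have dimension one if $\lambda=(n-j,j)$ with $j\le k$, and vanish
otherwise. Also, a transposition fixes a line in $V_{2,2}$. This gives $P_Y$ in
all rows with $g'\ne1$.

\subsection{The geometry of the sector $\cA$}
With the compactification in mind, we allow the branch points to collide.

\begin{lemma}[{cf.\ \cite[Section 2.2]{Ik}}]\label{resolvent}
There is a bijection between the isomorphism classes of
\begin{itemize}
\item triples $(E,D,\eta)$, with $E$ smooth of genus $1$, $D$ effective of
degree $4$ and $\eta^2\cong\OO(D)$;
\item pairs $(J,\Delta)$, with $J$ an elliptic curve and $\Delta$ effective of
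degree $3$ on $J/{\pm1}\cong\PP^1$.
\end{itemize}
The divisor $D$ is reduced if and only if $\Delta$ is. It has a point of
multiplicity at least $3$ if and only if $\Delta=3x$ for some $x$, and the
multiplicity is $4$ exactly when $x$ is a branch point of $J\to\PP^1$.
\end{lemma}

\begin{proof}
Write $D=p_0+p_1+p_2+p_3$, let $J=\Pic^0(E)$, and use additive notation for
divisor classes. For $\{i,j,k\}=\{1,2,3\}$ put
\[
x_i=p_0+p_i-\eta=-(p_j+p_k-\eta)\in J .
\]
Then
\begin{equation}\label{diff}
x_i-x_j=p_i-p_j,\qquad x_i+x_j=p_0-p_k .
\end{equation}
Conversely, any $(J,x_1,x_2,x_3)$ arises from a unique ordered triple up to
isomorphism. Indeed, identifying $E$ with $J$ so that $p_0=0$, we must take
$p_k=-x_i-x_j$ and $\eta=\OO([0]+[-x_1-x_2-x_3])$, and this choice works.

Permuting $p_1,p_2,p_3$ permutes the $x_i$, and exchanging $p_0$ with $p_1$
gives $(x_1,-x_3,-x_2)$. So reordering $D$ accounts for the permutations with an
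even number of sign changes. The automorphism $-1$ of $J$ supplies the remaining
sign changes. What is left is the sum $\Delta$ of the images of the $x_i$ in
$J/{\pm1}$. The claims on multiplicities follow from \eqref{diff}.
\end{proof}

The curve $J$ is determined by the four branch points of $J\to\PP^1$, one of
which is the image of the origin. Order the other three and move them to
$0,1,\infty$. This shows that the pairs $(J,\Delta)$ are parametrized by
\begin{equation}\label{model}
(\M_{0,4}\times\Sym^3\PP^1)/\s_3,
\end{equation}
where $\s_3\subset\PGL_2$ permutes $0,1,\infty$ and acts diagonally.

\begin{proposition}
We have $P_{\cA}=1+t^3$ and $H^3(\cA)=\Q(-2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{resolvent}, $\cA$ is the open subset of \eqref{model} where
$\Delta$ is reduced. As $\PGL_2$ acts simply transitively on ordered triples of
distinct points,
\[
\cA\cong(\M_{0,4}\times\PGL_2)/(\s_3\times\s_3).
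\]
The two copies of $\s_3$ act on $\PGL_2$ by left and right translations. Since
$\PGL_2$ is connected, they act trivially on its cohomology. Therefore
$H^\bullet(\cA)=H^\bullet(\M_{0,4}/\s_3)\otimes H^\bullet(\PGL_2)$, and
$\M_{0,4}/\s_3\cong\C$ is the $j$-line.
\end{proof}

\subsection{The geometry of the sectors $\cB$ and $\cC$}
In both cases $\eta$ has degree $1$. We write $\eta=\OO(o)$ and take $o$ as the
origin of $E$. This replacement of a line bundle by a point is used for $\cB$ in
\cite{PT}, and for general abelian covers in \cite{Pag}.

\begin{proposition}\label{BC}
For $Y=\cB$ and $Y=\cC$ we have $P_Y=1+t+t^2$, and $H^i(Y)=\Q(-i)$ for $i\le2$.
\end{proposition}

\begin{proof}
For $\cC$, Fact~\ref{covers} says that $\tau=p_1+p_2$ has order exactly $2$. A
point of $\cC$ is thus given by $(E,\tau)$ and a point $p=p_1$ with $2p\ne\tau$.
The exchange $p\mapsto\tau-p$ and the automorphism $p\mapsto-p$ generate the
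maps $p\mapsto\pm p,\ \pm p+\tau$. Hence we only need the image $x$ of $p$ in
$E'/{\pm1}\cong\PP^1$, where $E'=E/\langle\tau\rangle$. By duality of isogenies,
$(E,\tau)$ is equivalent to $(E',\tau')$, where $\{0,\tau'\}$ is the image of
$E[2]$. The equation $2p=\tau$ holds exactly when $p$ maps to one of the other
two points of $E'[2]$. Put the images of these two points at $0,\infty\in\PP^1$,
that of the origin at $1$, and call $\lambda$ that of $\tau'$. We get
\[
\cC\cong\bigl((\C\setminus\{0,1\})\times\C^*\bigr)\big/
\bigl((\lambda,x)\sim(\lambda^{-1},x^{-1})\bigr).
\]
Inversion has eigenvalues $1,-1$ on $H^1(\C\setminus\{0,1\})$ and $-1$ on
$H^1(\C^*)$. The K\"unneth formula gives the claim.

For $\cB$ we follow \cite{PT}. The conditions read $p_1=-2p_2$ and $3p_2\ne0$,
so $\cB$ is the complement in $\M_{1,2}$ of the modular curve
$Y_1(3)\cong\C^*$. The Legendre form gives $\M_{1,2}=(\M_{0,4}\times\C)/\s_3$,
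whose compactly supported cohomology lies in degree $4$. Hence
$H^{i+1}_c(\cB)=H^i_c(\C^*)$ for $i\le2$, and we conclude by Poincar\'e duality.
\end{proof}

\section{The compactification of the twisted sectors}\label{secclosed}

The stack $I(\Mb_3)$ is smooth and finite over $\Mb_3$. Its connected components
that meet $I(\M_3)$ are therefore the closures $\ov Y$ of the sectors $Y$. These
are pairwise disjoint, and projective with finite quotient singularities.

Recall that an admissible $\Z/N$-cover is a nodal curve with a balanced
$\Z/N$-action whose quotient is a stable pointed curve, such that nodes map to
nodes and the action is free away from the nodes and the markings. By
\cite[Sections 3 and 4]{ACV}, the connected admissible covers with datum $A$
have a normal coarse moduli space, which is finite over $\Mb_{g',d}/S_A$ and
contains $Y_A$ as a dense open subset.

\begin{lemma}\label{normal}
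This moduli space is $\ov Y_A$. In particular, $\ov Y_A$ is the normalization of
$\Mb_{g',d}/S_A$ in the function field of $Y_A$.
\end{lemma}

\begin{proof}
Stabilizing the covering curve gives a proper birational morphism to the normal
variety $\ov Y_A$, so it suffices to prove injectivity. Let $Z\cong\PP^1$ be a
component with at most two nodes and let $H$ be its stabilizer. The quotient
$Z/H$ has at least three special points, and at most two of them are branch
points of $Z\to Z/H$. Each of the others lies under $|H|$ nodes. It follows that
$|H|=2$, that $H$ exchanges the two nodes of $Z$, and that $Z/H$ is a tail with
two markings. Thus $Z$ contracts to a node whose branches are exchanged by a
power of $\sigma$. An admissible cover has no such nodes. It is recovered from
its stabilization by inserting at each of them a copy of $(\PP^1,0,\infty)$ with
the involution $z\mapsto1/z$.
\end{proof}

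\subsection{The sectors other than $\cA$}
Lemma~\ref{normal} gives $\ov Y_A=\Mb_{0,d}/S_A$ when $g'=0$. It also gives
$\ov\cD=\Mb_{0,6}/(\s_4\times\s_2)$, because this variety is normal and finite
over $\Mb_{0,6}/\s_6=\Mb_2$. The corresponding Betti numbers in Table~\ref{pos}
follow from Young's rule and the next statement.

\begin{fact}[{\cite[Section 5]{Ge1}}]\label{genus0}
The cohomology of $\Mb_{0,n}$ is algebraic. One has
$H^2(\Mb_{0,5})=V_5\oplus V_{4,1}$ and
$H^2(\Mb_{0,6})=V_6^{\oplus2}\oplus V_{5,1}\oplus V_{4,2}$. The even Betti
numbers of $\Mb_{0,8}/\s_8$ are $1,3,6,6,3,1$.
\end{fact}

For the two surfaces we carry out the count sketched in \cite{PT}.

\begin{proposition}
Both $\ov\cB$ and $\ov\cC$ have Poincar\'e polynomial $1+3t^2+t^4$.
\end{proposition}

\begin{proof}
If the boundary has $r$ irreducible curves, Proposition~\ref{BC} gives
$\chi(\ov Y)=L^2+(r-1)L$ up to terms of weight less than $2$. By purity and
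Poincar\'e duality we only have to show that $r=4$.

Suppose that the base is an elliptic curve with a rational tail. The node is
unramified, and the cover is determined by an $N$-torsion point of the elliptic
curve. It is connected when this point has order $1$ or $3$ in the case of
$\cB$, and order $4$ in the case of $\cC$. Since the modular curves $Y_1(n)$ are
irreducible, we find two curves for $\cB$ and one for $\cC$.

Suppose that the base is $\PP^1$ with $0$ and $\infty$ identified, and that the
monodromies at these points are $c,-c\in\Z/N$. The cover of $\PP^1$ is the
normalization of $y^N=z^c(z-p_1)^{a_1}(z-p_2)^{a_2}$, and the ways of gluing it
form a torsor under $\Z/(N,c)$. Moving $p_1$ around $0$ changes the gluing by
$\pm a_1$. If $a_1$ and $c$ generate $\Z/N$, we therefore get one irreducible
family. Otherwise $N=4$ and $c$ is even; then there are two families, and just
one consists of connected covers. So there is one curve for each pair $\pm c$,
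that is, two for $\cB$ and three for $\cC$.
\end{proof}

\subsection{The compactification of $\cA$}

\begin{proposition}\label{Abar}
We have $\chi(\ov\cA)=L^4+6L^3+11L^2+6L+1$.
\end{proposition}

\begin{proof}
The base of a cover in $\ov\cA$ consists of rational trees attached to a
\emph{core} $E$, which is a smooth genus $1$ curve or a cycle of $k\ge1$
rational curves. Collapsing the trees turns the markings into a divisor $D$ of
degree $4$ on the smooth locus of $E$, meeting every component. The induced
double cover of $E$ is ramified at the points of odd multiplicity in $D$ and
possibly at some nodes. Let $X$ be the set of isomorphism classes of pairs
$(E,D)$ equipped with such a cover, connected or not. Let $X_m\subset X$ be the
locus where $D$ has a point of multiplicity at least $m$. We shall write $X$ as
a disjoint union of varieties.

A double cover of a tree is determined by its branch points, and the two ways of
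attaching it at an unramified node are exchanged by its involution. Hence a
point of $\ov\cA$ is the same as a point of $X$ together with an element of
$\Mb_{0,m+1}/\s_m$ for each point of multiplicity $m\ge2$. This bijection is
algebraic on each stratum of fixed topological type. For $m=2,3,4$ the space
$\Mb_{0,m+1}/\s_m$ has $\chi=1$, $1+L$, $1+2L+L^2$ by Fact~\ref{genus0}, and at
most one point has $m\ge3$. Therefore
\begin{equation}\label{tails}
\chi(\ov\cA)=\chi(X)+L\,\chi(X_3)+(L+L^2)\,\chi(X_4).
\end{equation}

\emph{Smooth cores.}
A square root of the odd part of $D$ is equivalent to a square root of $\OO(D)$,
by twisting with $\lfloor D/2\rfloor$. So Lemma~\ref{resolvent} identifies the
parts of $X$, $X_3$, $X_4$ with smooth core with
\[
(\M_{0,4}\times\PP^3)/\s_3,\qquad(\M_{0,4}\times\PP^1)/\s_3,\qquad
\M_{0,4}/\s_3\sqcup\M_{0,4}/\s_2 .
\]

\emph{Cycles.}
The \emph{type} of a cycle records, up to rotation and reflection, the degrees
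$d_1,\dots,d_k$ of $D$ on the components and the set of ramified nodes. A
component has exactly one ramified end if and only if $d_i$ is odd. For given
degrees this leaves two complementary sets of ramified nodes, which may be
exchanged by a symmetry. The numbers of types are
\[
\begin{array}{c|ccccc}
\text{degrees}&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\\hline
\text{types}&2&1&2&2&1
\end{array}
\]
We claim that each type contributes $L^{4-k}$ to $\chi(X)$.

On each component choose a coordinate $z$, so that $0$ is glued to $\infty$ on
the next component and $D$ is cut out by a monic polynomial $f_i$ with constant
term $1$. The other coefficients of the $f_i$ range over $\C^{4-k}$. Over this
component the cover is the normalization of $y^2=z^{\epsilon_i}f_i(z)$, with
$\epsilon_i\in\{0,1\}$ fixed by the type. The two points over an unramified end
are labelled by the value $\pm1$ of $y$ at $0$, or of
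$y/z^{(d_i+\epsilon_i)/2}$ at $\infty$. We can always arrange that equal labels
are glued. Indeed, the changes $y\mapsto-y$ achieve this at all nodes but one,
which we choose to be ramified if possible. If no node is ramified, all $d_i$
are even, and a change $z\mapsto\omega z$ with $\omega^{d_i/2}=-1$ corrects the
last node.

Two choices of the coordinates $z$ differ by an element of the finite group
generated by the changes $z\mapsto\omega z$ with $\omega^{d_i}=1$ and by the
symmetries of the type, where reflections invert $z$. This group acts linearly
on $\C^{4-k}$. The elements that respect our gluing form a subgroup $G$: the
whole group if some node is ramified, and otherwise the kernel of the character
$\prod\omega^{d_i/2}$. So the type contributes $\chi(\C^{4-k}/G)=L^{4-k}$, as
claimed.

Triple points occur only for the degrees $(3,1)$ and $(4)$. The former gives one
point of $X_3$. For the latter, $f_1=(z-u)^3(z-u^{-3})$ with $u\in\C^*$. The
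group $G$ is generated by $u\mapsto1/u$ together with $u\mapsto\sqrt{-1}\,u$ if
the node is ramified, or $u\mapsto-u$ if it is not. The quotients are two affine
lines, with coordinates $u^4+u^{-4}$ and $u^2+u^{-2}$. The locus $X_4$ is given
by $u^4=1$, and has one point on the first line and two on the second.

\emph{Conclusion.}
Adding the contributions of smooth cores and of cycles, we obtain
\begin{align*}
\chi(X)&=(L^4+L^3+L^2+L)+(2L^3+3L^2+2L+1),\\
\chi(X_3)&=(L^2+L)+(2L+1),\\
\chi(X_4)&=(2L-1)+3 .
\end{align*}
Substituting in \eqref{tails} proves the proposition.
\end{proof}

\begin{remark}\label{correction}
Poincar\'e duality was not used in this proof, so the symmetry of the answer is
a check. In \cite[Section 4.1]{PT} the coefficient of $L^2$ is obtained as
$-1-6+16=9$, by summing over the strata of codimension $0$, $1$ and $2$. Two
entries there need to be changed.
\begin{enumerate}
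\item The stratum $D_3'$, where exactly two branch points have collided on a
smooth core, is described as a $\C^*$-bundle over $\M_{0,5}/\s_3$. By
\eqref{diff} it is the locus $\Delta=2x+x'$, where $x$ is not a branch point of
$J\to\PP^1$ and $x'\ne x$ is arbitrary. The fibre is thus $\C$.
\item The stratum where the core is an irreducible nodal curve and all four
branch points lie on a smooth rational tail is counted with two components. It
has three, since the cover of the core may be ramified at the node, connected
and \'etale, or trivial.
\end{enumerate}
With these changes the sum becomes $-1-5+17=11$, in agreement with
Proposition~\ref{Abar}.
\end{remark}

\section{The age grading}

\subsection{Weights and ages}
Let $(C,\sigma)$ be a point of a sector $Y$, and let $n_k$ be the multiplicity
of $\zeta^k$ as an eigenvalue of $\sigma^*$ on $H^1(C,T_C)$. The \emph{weights}
of $Y$ are the integers $0<k<N$, each repeated $n_k$ times, and the \emph{age}
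$a(Y)$ is their sum divided by $N$. The orbifold Poincar\'e polynomial and its
compactified version are, by definition,
\begin{equation}\label{def}
\sum_Y t^{2a(Y)}P_Y(t)\qquad\text{and}\qquad\sum_Y t^{2a(Y)}P_{\ov Y}(t),
\end{equation}
summed over all sectors. Using $\sigma_*$ in place of $\sigma^*$ gives the same
sums, because $\sigma\mapsto\sigma^{-1}$ is an automorphism of the inertia
stack.

The weights are given by a form of the Chevalley--Weil formula, equivalent to
the age formula credited to Fantechi in \cite{PT}. We write
$\res m\in\{0,\dots,N-1\}$ for the residue of $m$ modulo $N$.

\begin{proposition}\label{weights}
For the datum $(g',N;a_1,\dots,a_d)$ we have
\[
Nn_k=4+N(g'-1)+\sum_j\res{ka_j+e_j}.
\]
\end{proposition}

\begin{proof}
Let $\pi\colon C\to E$ be the quotient map and let $F$ be the
$\zeta^{-k}$-eigensheaf of $\pi_*\omega_C^2$. It is a line bundle with
$h^1(F)=0$, and $h^0(F)=n_k$ by Serre duality. At each of the $e_j$ points over
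$p_j$, a local generator of $F$ has leading term $z^{r_j}dz^2$, where $r_j$ is
the least nonnegative integer with $e_j(r_j+2)\equiv-ka_j\pmod N$. That is,
$e_jr_j=N-e_j-\res{ka_j+e_j}$. Hence, by \eqref{RH},
\[
N\deg F=8-\sum_je_jr_j=4+N(2g'-2)+\sum_j\res{ka_j+e_j},
\]
and Riemann--Roch finishes the proof.
\end{proof}

\subsection{The two Poincar\'e polynomials}

\begin{proof}[Proof of Theorems~\ref{open} and~\ref{closed}]
For the untwisted sector we have $P_{\M_3}=1+t^2+t^6$ by Looijenga
\cite[(4.7)]{Lo}, and
\[
P_{\Mb_3}=1+3t^2+7t^4+10t^6+7t^8+3t^{10}+t^{12}
\]
by Getzler \cite[Proposition 16]{Ge2}. The twisted sectors are listed in
Proposition~\ref{list}. Their Poincar\'e polynomials were found in
Section~\ref{secopen}, and those of their closures, which have no odd terms, in
Section~\ref{secclosed}. Proposition~\ref{weights} gives the weights in the
tables. Replacing $\sigma$ by $\sigma^u$, for a unit $u$, replaces each weight
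$k$ by $\res{uk}$, and this gives the last column. It remains to add up
\eqref{def}.

For instance, the coefficient of $t^6$ in the second sum is
$10+11+3+3+2+4=33$. The terms come from $\Mb_3$, $\ov\cA$, $\ov\cB$, $\ov\cC$,
the two multiples of $(0,4;1,1,1,1)$, and the four points of age $3$.
\end{proof}

\begin{remark}
The proof also determines the Hodge structures, and so recovers the refinement
of Theorem~\ref{open} given in \cite[Section 5.2]{PT}. For every twisted sector
$Y$, the group $H^i(Y)$ has type $(i,i)$, with the single exception of
$H^3(\cA)$, which has type $(2,2)$.
\end{remark}

\end{document}
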